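\documentclass[12pt]{article}
\usepackage{amsthm,geometry,amssymb,amsmath,enumerate,cite,setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathcal{C}}

\allowdisplaybreaks

\title{An $O(\log n)$-Approximation of the Minimum Stretch\\ for Every Number of Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\onehalfspace

\begin{abstract}
An $s$-spanner of a connected unweighted graph $G$ is a spanning subgraph in which every distance is at most $s$ times the corresponding distance in $G$. We give a deterministic polynomial time algorithm that, for a graph $G$ of order $n$ and any integer $k\geq 0$, finds an $O(s\log n)$-spanner with at most $n-1+k$ edges, where $s$ is the smallest stretch possible with this number of edges. This extends the result for spanning trees of Emek and Peleg (SIAM Journal on Computing 38 (2008) 1761--1781) to every number of edges, with a ratio that does not depend on $k$. In contrast, for every fixed $k\geq 2$ and $\varepsilon>0$, it is NP-hard to approximate the smallest stretch of a spanner of tree-width at most $k$ within $n^{1-\varepsilon}$. Unless ${\rm P}={\rm NP}$, this gives a negative answer to a question of Dragan and Abu-Ata (Theoretical Computer Science 547 (2014) 1--17).
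\end{abstract}

\section{Introduction}

In this paper we approximate, within a factor $O(\log n)$, the smallest stretch of a spanner with at most $n-1+k$ edges of a given connected graph of order $n$. The number $k$ is part of the input, and the bound on the number of edges is met exactly. The underlying decision problem was shown to be NP-complete by Peleg and Sch\"affer \cite{pesc}. Our result extends that of Emek and Peleg \cite{empe}, who obtained the same ratio for $k=0$, that is, for spanning trees; Dragan and K\"ohler \cite{drko} later gave a simpler algorithm for this case. At the other end of the range, every connected graph has a spanner with at most $n-1+k$ edges and stretch $O\big(\frac{n}{k}\log n\big)$ for $1\leq k\leq n$, cf.~\cite{aldadojoso,bosz,elne}, which gives the ratio $O(\log n)$ for $k=\Omega(n)$. For the values of $k$ in between, we know of no earlier guarantee better than this worst-case bound. Much more is known if one fixes the stretch and approximates the number of edges; see \cite{elpe,dikora} and their references.

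Instead of allowing $k$ additional edges, one can relax spanning trees by allowing tree-width $k$ \cite{drfogo}. Dragan and Abu-Ata \cite[Section 6]{drab} asked whether, for every unweighted graph that has an $s$-spanner of tree-width $k$, one can construct in polynomial time an $O(ks\log n)$-spanner of tree-width at most $k$. We show that this would imply ${\rm P}={\rm NP}$, already for $k=2$ and $s=3$. Thus, the logarithmic ratio for spanning trees survives the first relaxation but not the second.

The results are stated and proved in Section 2, for which we now fix the notation. Graphs are finite, undirected, loopless, and, unless stated otherwise, unweighted. Input graphs are simple and have at least two vertices, while auxiliary graphs may have parallel edges. A graph $G$ has vertex set $V(G)$, edge set $E(G)$, order $n(G)$, and size $m(G)$. If $G$ is connected, then its {\it cyclomatic number} is
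$$\mu(G)=m(G)-n(G)+1.$$
We write $d_G$ for the distance in $G$, and $B_G(U,r)$ for the set of vertices at distance at most $r$ from a vertex or set of vertices $U$. A spanning subgraph $S$ of a connected graph $G$ is an {\it $s$-spanner} if $d_S(u,v)\leq s\cdot d_G(u,v)$ for all vertices $u$ and $v$, and the least such $s$ is its {\it stretch}. It suffices to check the inequality for the edges $uv$ of $G$.

Sets of edges are added modulo $2$. In such a sum, a walk stands for the set of edges that it uses an odd number of times. For sets of edges $\varphi$ and $z$, let $\varphi\cdot z$ be the parity of $|\varphi\cap z|$, and let $V(z)$ be the set of ends of the edges in $z$. The {\it cycle space} $\C(G)$ consists of the sets of edges in which every vertex has even degree; for connected $G$, its dimension is $\mu(G)$. The set $\partial U$ of edges with exactly one end in $U$ satisfies $\partial U\cdot z=0$ for all $z\in\C(G)$.

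A {\it decomposition of $G$ over} a connected graph $H$ is a family $(H_u)_{u\in V(G)}$ of non-empty connected subgraphs of $H$ such that $H_u$ and $H_v$ intersect for every edge $uv$ of $G$. Its {\it length} is
$$\max\big\{d_G(u,v):V(H_u)\cap V(H_v)\neq\emptyset\big\}.$$
These are the graph-decompositions of Diestel, Jacobs, Knappe, and Kurkofka \cite{dijaknku}; see \cite{albr} for related metric parameters. If $H$ is a tree, then we obtain the tree decompositions, and the length is the largest diameter of a bag. We use the following theorem of Bendele and Rautenbach \cite{bera}, which they state for the tree breadth, a lower bound on the length of every tree decomposition.
\begin{itemize}
\item[(T)] Given a connected graph $G$ of order $n$ that has a decomposition of length at most $\lambda$ over a tree, one can find in polynomial time a spanning tree $T$ of $G$ with $d_T(u,v)\leq d_G(u,v)+O(\lambda\log n)$ for all vertices $u$ and $v$.
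\end{itemize}
For adjacent $u$ and $v$, which is the case that we need, this bound is also contained in the earlier work \cite{drko}.

\section{Results}

The approximation algorithm rests on a structural statement, in which the tree of a tree decomposition is replaced by an arbitrary graph.

\begin{theorem}\label{theorem1}
Let $G$ be a connected graph of order $n$, let $k$ be a non-negative integer, and let $\lambda$ be the smallest length of a decomposition of $G$ over a connected graph $H$ with $\mu(H)\leq k$. Given $G$ and $k$, one can construct in deterministic polynomial time an $O(\lambda\log n)$-spanner $S$ of $G$ with $\mu(S)\leq k$.
\end{theorem}
The hidden constant and the degree of the polynomial are absolute; we do not try to optimize them. We draw two conclusions. The first says that Steiner vertices and edge lengths gain at most a logarithmic factor. Embeddings of this kind were studied by Rabinovich and Raz \cite{rara}, and the case $k=0$ is due to B\u{a}doiu, Indyk, and Sidiropoulos \cite{bainsi}.

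\begin{corollary}\label{corollary1}
Let $G$ be a connected graph of order $n$, and let $H$ be a connected graph with positive edge lengths such that $V(G)\subseteq V(H)$, $\mu(H)\leq k$, and
$$d_G(u,v)\leq d_H(u,v)\leq s\cdot d_G(u,v)$$
for all vertices $u$ and $v$ of $G$. Given only $G$ and $k$, one can construct in polynomial time an $O(s\log n)$-spanner $S$ of $G$ with $\mu(S)\leq k$.
\end{corollary}
\begin{proof}
Let $H_u$ be the subgraph of $H$ induced by $B_H(u,s)$. It is connected and contains all neighbors of $u$ in $G$. If $H_u$ and $H_v$ intersect, then $d_G(u,v)\leq d_H(u,v)\leq 2s$. Hence, Theorem \ref{theorem1} applies with $\lambda\leq 2s$.
\end{proof}

\begin{corollary}\label{corollary2}
Given a connected graph $G$ of order $n$ and an integer $k\geq 0$, one can construct in polynomial time a spanner of $G$ with at most $n-1+k$ edges whose stretch is within a factor $O(\log n)$ of the smallest stretch of such a spanner.
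\end{corollary}
\begin{proof}
Take an optimal spanner as the graph $H$ in Corollary \ref{corollary1}.
\end{proof}
The factor $\log n$ in Theorem \ref{theorem1} is needed, as the outerplanar chordal graphs considered by Kratsch et al.~\cite{krlemuprwa} show. Start with a triangle, and, $d$ times, glue a new triangle onto every outer edge. For every spanning tree of the resulting graph, the path in the dual spanning tree from the central face to the outer face visits at least $d+1$ triangles. The fundamental cycle of the last edge crossed by this path encloses all of them, and, hence, has length at least $d+3$. Now, attach $k\leq 2^d$ cycles of length $d+3$ at one vertex. The graph obtained has a decomposition of length $1$ over a graph of cyclomatic number $k$. A spanner $S$ with $\mu(S)\leq k$ misses an edge of an attached cycle or induces a tree on the original graph. In both cases, its stretch is at least $d+2=\Omega(\log n)$.

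Next, we show that the number of edges in Corollary \ref{corollary2} cannot be replaced with the tree-width.

\begin{theorem}\label{theorem2}
For every $\varepsilon\in(0,1)$, there is some $\gamma>0$ such that it is NP-hard to distinguish the following two cases for a given connected graph $G$ of order $n$.
\begin{enumerate}[(i)]
\item $G$ has a $3$-spanner of tree-width at most $2$.
\item Every $n^{1-\varepsilon}$-spanner of $G$ contains a subdivision of a complete graph of order at least $n^\gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a positive integer $c$ with $(c+4)(1-\varepsilon)<c$, and let $\gamma=1/(c+4)$. Consider an instance of {\sc 3-Sat} whose numbers of variables and clauses add up to $p\geq 4$, and let $L=p^c$. The graph $G$ has a {\it hub} and {\it terminals} $x_1,\ldots,x_p$. For every pair $i<j$, we add a separate gadget consisting of
\begin{itemize}
\item a vertex for each literal, adjacent to the hub,
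\item for each variable, a {\it selector} that is adjacent to the two literals of the variable and is joined to $x_i$ by a new path of length $L$, and
\item for each clause, a {\it selector} that is adjacent to the literals of the clause and is joined to $x_j$ by a new path of length $L$.
\end{itemize}
We have $n\leq 1+p+\binom{p}{2}p(L+2)\leq p^{c+4}$, and, hence, $n^{1-\varepsilon}<L$ and $n^\gamma\leq p$.

Suppose that there is a satisfying assignment. Among the edges between selectors and literals, keep only the edge from each variable selector to its false literal and one edge from each clause selector to a true literal. Keep all other edges of $G$. Every omitted edge has a detour of length $3$ through the hub. After suppressing the selectors and the inner vertices of the new paths, and merging parallel edges, every literal is adjacent only to the hub and to at most one terminal. Suppressing or deleting the literals, and merging parallel edges again, leaves a star. Hence, the spanner has tree-width at most $2$.

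Now, suppose that there is no satisfying assignment, and let $S$ be a spanner of stretch less than $L$. It contains all new paths, and, for every selector, an edge to some literal; fix one such literal for each selector. In the gadget for $i<j$, declare the literals fixed for the variable selectors to be false. Some clause is violated, so its selector has the same fixed literal as some variable selector. Hence, $S$ contains a path between $x_i$ and $x_j$ through this gadget. These paths form a subdivision of $K_p$.
\end{proof}
In case (ii), every $n^{1-\varepsilon}$-spanner has tree-width at least $n^\gamma-1$. Therefore, unless ${\rm P}={\rm NP}$, the algorithm that Dragan and Abu-Ata asked for does not exist for any fixed $k\geq 2$, even if it may return a spanner of any larger constant tree-width.

We turn to the proof of Theorem \ref{theorem1}, which is divided into six lemmas. Roughly speaking, the algorithm cuts $G$ open at long thin handles as long as it finds any. Each cut costs one edge of the spanner, and we show that it also uses up one of the $k$ cycles of $H$. Once no handle is found, $G$ is tree-like outside of regions that are covered by few balls, and the remaining budget suffices for these regions.

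From now on, let $t$ be a positive integer, and let
$$D=40t.$$
For a connected graph $G$ and a set $X$ of its vertices, we call $(G,X)$ {\it $k$-tame} if
\begin{itemize}
\item distinct vertices in $X$ have distance more than $D$, and
\item $\C(G)$ has a subspace $\Theta$ of codimension at most $k$ such that every $z\in\Theta$ is a sum of closed walks of length at most $t$, each of which visits $V(z)\cup X$.
\end{itemize}
The space $\Theta$ appears only in the analysis. Our first lemma extracts all that we need from the graph $H$; comparing cycle spaces by mapping edges to paths is in the spirit of \cite{rara}.

\begin{lemma}\label{lemma1}
If a connected graph $G$ has a decomposition of length $\lambda\geq 1$ over a connected graph $H$ with $\mu(H)\leq k$, and $t\geq 6\lambda$, then $(G,\emptyset)$ is $k$-tame.
\end{lemma}
\begin{proof}
By adding leaves to $H$, we may assume that every $H_u$ has a vertex $y_u$ that lies in no other $H_v$. For every vertex $y$ of $\bigcup_u H_u$, choose a vertex $p(y)$ of $G$ with $y\in V(H_{p(y)})$. Note that $p(y_u)=u$. For every edge $f=yy'$ of $\bigcup_u H_u$, let $W_f$ be a shortest path in $G$ between $p(y)$ and $p(y')$; its length is at most $2\lambda$. For every edge $e=uv$ of $G$, let $P_e$ be a path in $H_u\cup H_v$ between $y_u$ and $y_v$.

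The kernel $\Theta$ of the linear map $z\mapsto\sum_{e\in z}P_e$ from $\C(G)$ to $\C(H)$ has codimension at most $k$, and every $z\in\Theta$ satisfies
$$z=\sum_{e\in z}\Big(e+\sum_{f\in E(P_e)}W_f\Big).$$
Let $e=uv$ be in $z$. For every vertex $y$ of $P_e$, join $u$ to $p(y)$ by a shortest path, using $e$ if $y=y_v$. These paths have length at most $\lambda+1$. They split the summand for $e$ into closed walks through $u$ of length at most $4\lambda+2\leq t$.
\end{proof}
We now associate a quotient graph with a connected graph $G$. It is a discrete Reeb graph of the distance from a root, as in \cite{chhusu,meokwa}, and a relative of the layering partition \cite{chdr}. Fix a vertex $r$, let $h(u)=d_G(r,u)$ be the {\it height} of $u$, and let the $i$-th {\it layer} consist of the vertices $u$ with $it\leq h(u)<(i+1)t$. Two vertices are {\it linked} if they lie in the same layer and have distance at most $t$ in $G$. The classes of the transitive closure of this relation are the {\it clusters}. Let $Q$ be the simple graph on the clusters in which two clusters are adjacent if $G$ has an edge between them. Let $\pi(u)$ be the cluster of $u$. We extend $\pi$ linearly to sets of edges, mapping an edge $uv$ to the edge $\pi(u)\pi(v)$ if $\pi(u)\neq\pi(v)$, and to $\emptyset$ otherwise.

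A walk of length at most $t$ meets at most two layers, and at most one cluster in each. This implies the first two of the following properties.
\begin{enumerate}
\item[(Q1)] If $W$ is a walk of length at most $it$ between $u$ and $v$ for some integer $i$, then $d_Q(\pi(u),\pi(v))\leq i$, and $\pi(W)$ has at most $i$ edges.
\item[(Q2)] If a walk $W$ of length at most $t$ has both ends in one cluster, then $\pi(W)=\emptyset$.
\item[(Q3)] $\pi$ maps $\C(G)$ onto $\C(Q)$.
\end{enumerate}
For (Q3), lift the edges of a cycle of $Q$ to $G$, connect consecutive ones by shortest paths along chains of linked vertices, and apply (Q2).

A cluster is {\it small} if every two of its vertices have distance at most $D$ in $G$, and {\it large} otherwise. Let $K$ be an inclusion-wise maximal set of vertices from large clusters whose pairwise distances exceed $50t$. Thus, every vertex in a large cluster is within distance $50t$ of $K$.

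\begin{lemma}\label{lemma2}
If $(G,X)$ is $k$-tame, then $\mu(Q)\leq k$ and $|K|\leq k$.
\end{lemma}
\begin{proof}
By (Q2), the map $\pi$ vanishes on $\Theta$, and, hence, (Q3) implies $\mu(Q)\leq k$.

For the second bound, we first observe that every non-empty $z\in\Theta$ is a sum of closed walks of length at most $t$ that stay within distance $2t$ of $V(z)$. Indeed, take a sum as in the definition of tameness, and let $x\in X$ have distance more than $t$ from $V(z)$. The walks through $x$ are vertex-disjoint from $z$ and from all other walks in the sum. Hence, they add up to $\emptyset$ and can be omitted. After doing this for all such $x$, every remaining walk visits a vertex within distance $t$ of $V(z)$.

Let $v\in K$. Since the cluster of $v$ is large, there is a chain of linked vertices from $v$ to a vertex at distance more than $20t$ from $v$. Let $v'$ be the first such vertex on the chain. Joining consecutive vertices by shortest paths yields a walk $W_v$ from $v$ to $v'$ that stays within distance $21t$ of $v$ and within distance $t/2$ of the layer of $v$. Let $P_v$ and $P'_v$ be shortest paths from $v$ and $v'$ to $r$, respectively, and let
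$$z_v=W_v+P_v+P'_v\in\C(G).$$
It suffices to show that the $z_v$ are linearly independent modulo $\Theta$. Suppose that $z=\sum_{w\in U}z_w$ lies in $\Theta$ for some non-empty subset $U$ of $K$. Choose $v\in U$ in a highest layer, say the $i$-th. Since $20t<d_G(v,v')<2(i+1)t$, the number $\ell=(i-3)t$ is positive. Let $y$ and $y'$ be the vertices of height $\ell$ on $P_v$ and $P'_v$. We have $d_G(v,y)<4t$ and $d_G(v',y')<4t$, and, hence,
$$d_G(y,y')>12t.$$

Let $w\in U\setminus\{v\}$. No vertex $q$ of $W_w$, $P_w$, or $P'_w$ lies in $B_G(y,7t)$. Otherwise, $h(q)\geq(i-10)t$, so $q$ lies on $W_w$ or within distance $11t$ of $w$ or $w'$. This gives $d_G(q,w)\leq 32t$ and $d_G(v,w)\leq 43t$, contrary to the choice of $K$.

Call an edge {\it crossing} if its ends have heights $\ell$ and $\ell+1$, and let $\varphi$ be the set of crossing edges whose lower end lies in $B_G(y,4t)$. The path $P_v$ contains exactly one edge of $\varphi$, while $W_v$ and $P'_v$ contain none. By the previous paragraph, we obtain $\varphi\cdot z=1$. Hence, there is a closed walk $C$ of length at most $t$ that stays within distance $2t$ of $V(z)$ and satisfies $\varphi\cdot C=1$. Since $C$ uses an edge of $\varphi$, it stays in $B_G(y,5t)$.

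Let $u$ be a vertex of $C$ of height $\ell$, and let $q\in V(z)$ satisfy $d_G(u,q)\leq 2t$. Since $q\in B_G(y,7t)$, the vertex $q$ lies on $W_v$, $P_v$, or $P'_v$. Since $|h(q)-\ell|\leq 2t$, it does not lie on $W_v$, and it is within distance $2t$ of $y$ or of $y'$. The latter would imply $d_G(y,y')\leq 9t$. Hence, $d_G(u,y)\leq 4t$. It follows that every crossing edge used by $C$ belongs to $\varphi$. Since a closed walk uses crossing edges an even number of times, we obtain the contradiction $\varphi\cdot C=0$.
\end{proof}
Let $\Sigma$ arise from $Q$ by repeatedly deleting vertices of degree $1$ that do not belong to $\pi(K\cup\{r\})$. Thus, $Q$ consists of $\Sigma$ and of trees attached to it. The {\it nodes} of $\Sigma$ are the vertices in $\pi(K\cup\{r\})$ and the vertices of degree at least $3$ in $\Sigma$. The edges of $\Sigma$ are partitioned into {\it threads}, that is, paths or cycles that start and end at nodes and contain no further node. A thread is {\it long} if its length is at least $600$. On every long thread, we fix a cluster whose distance along the thread from both ends is at least $300$, and call it the {\it middle} of the thread. Let $\Sigma^\circ$ arise from $\Sigma$ by deleting the inner vertices of all long threads. The construction and (Q1) imply the following, where distances are taken in $Q$.
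\begin{enumerate}
\item[(Q4)] Every large cluster is within distance $50$ of $\Sigma^\circ$. Every middle has distance at least $300$ from $\Sigma^\circ$. Distinct middles, as well as distinct components of $\Sigma^\circ$, have distance at least $600$.
\end{enumerate}
Suppose that $(G,X)$ is $k$-tame. If $k=0$, then, by Lemma \ref{lemma2}, $K$ is empty and $\Sigma$ is a single vertex. If $k\geq 1$, then $\Sigma$ has at most $k+1$ leaves and $\mu(\Sigma)\leq k$. Hence, it has at most $3k-1$ vertices of degree at least $3$, at most $4k$ nodes, and at most $5k$ threads. A thread that is not long has at most $598$ inner vertices, and we obtain
\begin{eqnarray}\label{e1}
n(\Sigma^\circ)+|K|\leq\max\{1,3000k\}.
\end{eqnarray}

A set $\varphi$ of edges of $G$ is {\it flat} if $\varphi\cdot z=0$ for every $z\in\C(G)$ with at most $5D$ edges. It suffices to check this for cycles. A {\it handle} of $G$ is a pair $(x,\varphi)$ consisting of a vertex $x$ and a flat subset $\varphi$ of $\partial B_G(x,D)$ such that
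\begin{enumerate}
\item[(H1)] $\varphi\cdot z=1$ for some $z\in\C(G)$, and
\item[(H2)] if $\psi$ is flat and $V(\psi)\subseteq B_G(x,5D)$, then $\psi\cdot z=0$ for every $z\in\C(G)$ with $\varphi\cdot z=0$.
\end{enumerate}
The purpose of (H2) is to keep later cuts away from $x$. The next lemma provides handles.

\begin{lemma}\label{lemma3}
If some long thread lies on a cycle of $Q$, then one can construct a handle of $G$ in polynomial time.
\end{lemma}
\begin{proof}
Let $M$ be the middle of the thread, let $x\in M$, and let $B=B_G(x,D)$. By (Q4), all clusters at distance less than $250$ from $M$ are small. In particular, $M\subseteq B$. Let $\varphi_0$ be the set of edges of $G$ that $\pi$ maps to one fixed edge of the thread incident with $M$. For $z\in\C(G)$, the set $\pi(z)$ contains all edges of the thread if $\varphi_0\cdot z=1$, and none of them otherwise. By (Q1), the image of a cycle of length at most $5D=200t$ has at most $200$ edges, so $\varphi_0$ is flat. By (Q3), it satisfies (H1).

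Take a breadth first search tree of $G[B]$ rooted in $x$. Let $A$ be the set of vertices in $B$ whose tree path to $x$ has an odd number of edges in $\varphi_0$, and let $\varphi=\varphi_0+\partial A$. Every edge of $\varphi$ has an end in $B$. Since the fundamental cycles of the tree have length at most $2D+1$ and $\varphi_0$ is flat, no edge of $\varphi$ has both ends in $B$. Hence, $\varphi\subseteq\partial B$. As $\varphi\cdot z=\varphi_0\cdot z$ for all $z\in\C(G)$, the set $\varphi$ is flat and satisfies (H1).

Now, let $\psi$ be as in (H2). Fix a base vertex in every small cluster. For a vertex $u$ in a small cluster, let $P_u$ be a shortest path from $u$ to the base vertex of $\pi(u)$. Let $A'$ be the set of these vertices $u$ with $\psi\cdot P_u=1$, and let $\psi'=\psi+\partial A'$. We have $A'\subseteq B_G(x,6D)$ and $V(\psi')\subseteq B_G(x,6D+1)$. By (Q1), all clusters that meet $V(\psi')$ are within distance $241$ of $M$, and, hence, are small.

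An edge $uv$ with both ends in small clusters belongs to $\psi'$ if and only if
$$\psi\cdot(P_u+uv+P_v)=1.$$
Since $\psi$ is flat and $4D+2\leq 5D$, the left hand side is $0$ if $\pi(u)=\pi(v)$, and depends only on the edge $\pi(u)\pi(v)$ of $Q$ otherwise. Thus, $\psi'$ is the full preimage of a set $E'$ of edges of $Q$ within distance $241$ of $M$. Every edge in $E'$ belongs to the thread or to one of the trees attached to $\Sigma$. If $z\in\C(G)$ satisfies $\varphi\cdot z=0$, then $\pi(z)$ contains no such edge, and
$$\psi\cdot z=\psi'\cdot z=E'\cdot\pi(z)=0,$$
which is (H2).
\end{proof}
To {\it open} a handle $(x,\varphi)$ of $G$, we replace the set $B=B_G(x,D)$ with two new vertices $a$ and $b$, called {\it tips}. The edges within $B$ are deleted. Every edge in $\partial B$ keeps its end outside of $B$, and its other end becomes $b$ if the edge lies in $\varphi$, and $a$ otherwise. For the resulting graph $G'$, we regard $E(G')$ as a subset of $E(G)$. Clearly, $n(G')\leq n(G)$ and $m(G')<m(G)$. Furthermore, the following hold.
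\begin{enumerate}
\item[(O1)] The restriction $z\mapsto z\cap E(G')$ maps $\{z\in\C(G):\varphi\cdot z=0\}$ onto $\C(G')$.
\item[(O2)] $G'$ is connected, and $d_{G'}(a,b)>3D$.
\item[(O3)] Every set of edges that is flat in $G'$ is flat in $G$.
\end{enumerate}
Indeed, in the restriction of $z\in\C(G)$, the degrees of $a$ and $b$ have the parity of $\varphi\cdot z$, and all other degrees are even. Conversely, every element of $\C(G')$ can be completed to an element of $\C(G)$ within the connected graph $G[B]$. This proves (O1). The restriction of a set $z$ as in (H1) contains a path between $a$ and $b$, so $G'$ is connected. Every such path has exactly one edge in $\varphi$ and can be closed within $G[B]$ using at most $2D$ edges. Since $\varphi$ is flat, (O2) follows. Finally, (O3) follows from (O1) and the flatness of $\varphi$.

The fourth lemma shows that the errors caused by opening handles do not accumulate.

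\begin{lemma}\label{lemma4}
Let $(G_0,\emptyset)$ be $k$-tame. For $0\leq i<j$, let $G_{i+1}$ arise from $G_i$ by opening a handle $(x_i,\varphi_i)$, and, for $0\leq i\leq j$, let $X_i$ be the set of all tips in $G_i$.
\begin{enumerate}[(i)]
\item We have $j\leq k$, and $(G_j,X_j)$ is $(k-j)$-tame.
\item Given an $s$-spanner $S'$ of $G_j$, one can construct in polynomial time a $(3s+2D)$-spanner $S$ of $G_0$ with $\mu(S)=\mu(S')+j$.
\end{enumerate}
\end{lemma}
\begin{proof}
First, we show that
\begin{eqnarray}\label{e2}
B_{G_i}(x_i,2D)\cap X_i=\emptyset\quad\mbox{ for }0\leq i<j.
\end{eqnarray}
Otherwise, let $p<i$ be maximum such that this ball contains a tip $a$ created by opening $(x_p,\varphi_p)$. By the choice of $p$, the subgraph of $G_i$ induced by the ball is also a subgraph of $G_{p+1}$. Hence, in $G_{p+1}$, all ends of edges in $\varphi_i$ are within distance $3D+1$ of $a$. It follows that, in $G_p$, all ends of these edges are within distance $4D+1\leq 5D$ of $x_p$. By (O3), the set $\varphi_i$ is flat in $G_p$. By (H1) for $\varphi_i$ and repeated use of (O1), there is some $z\in\C(G_p)$ with $\varphi_p\cdot z=0$ and $\varphi_i\cdot z=1$. This contradicts (H2) for $(x_p,\varphi_p)$, and (\ref{e2}) follows.

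We prove (i) by induction. Let $i<j$, let $B_i=B_{G_i}(x_i,D)$, and suppose that $(G_i,X_i)$ is $(k-i)$-tame with subspace $\Theta$. By (\ref{e2}) and (O2), the set $X_{i+1}$ consists of $X_i$ and the two new tips, and its vertices have pairwise distance more than $D$ in $G_{i+1}$. Since $\varphi_i$ is flat, $\Theta$ is contained in $\{z\in\C(G_i):\varphi_i\cdot z=0\}$, which has codimension $1$ by (H1). Hence, $k-i\geq 1$, and, by (O1), the restrictions $z'$ of the elements $z$ of $\Theta$ form a subspace of $\C(G_{i+1})$ of codimension at most $k-i-1$.

Write $z\in\Theta$ as a sum of closed walks as in the definition of tameness. A walk that avoids $B_i$ is a closed walk in $G_{i+1}$ that visits $V(z')\cup X_i$. The restriction of a walk that meets $B_i$ is a sum of walks of length at most $t$ whose ends are new tips. By (O2), each of these is closed. Thus, $(G_{i+1},X_{i+1})$ is $(k-i-1)$-tame.

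For (ii), note that, by (\ref{e2}), the sets $B_i$ are disjoint subsets of $V(G_0)$. Each $G_0[B_i]$ has a spanning tree $T_i$ of radius at most $D$. Let $S$ consist of the edges of $S'$ and of all $T_i$. The ends of an edge within $B_i$ have distance at most $2D$ in $S$. Every other edge of $G_0$ is an edge of $G_j$, and its ends in $G_j$ are joined by a path of length at most $s$ in $S'$. This path contains at most $1+s/D$ tips. Replacing each of them with a path in the corresponding tree $T_i$ gives a walk in $S$ of length at most $3s+2D$. Finally,
$$m(S)=m(S')+\sum_{i<j}\big(|B_i|-1\big)\quad\mbox{ and }\quad n(G_0)=n(G_j)+\sum_{i<j}\big(|B_i|-2\big),$$
which implies $\mu(S)=\mu(S')+j$.
\end{proof}
For the regions that are not tree-like, we use the random shifts of Miller, Peng, and Xu \cite{mipexu}. The estimate for the number of parts that meet a ball follows Miller, Peng, Vladu, and Xu \cite{mipevlxu}. We include a proof, because we need a deterministic version whose bound refers to a set of centers.

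\begin{lemma}\label{lemma5}
Let $\varepsilon\in(0,1)$ be a fixed rational number. Given a graph $J$, a positive integer $\rho$, and a set $N$ of vertices with $B_J(N,\rho)=V(J)$, one can construct in polynomial time a spanning forest $F$ of $J$ such that
\begin{enumerate}[(i)]
\item every component of $F$ has diameter $O\big(\rho\log(2|N|)\big)$, and
\item at most $\varepsilon|N|$ pairs of distinct components of $F$ have distance at most $\rho$ in $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta=\varepsilon/10$, and let $q$ be the least non-negative integer with $(1-\eta)^{q+1}\leq\eta/|N|$. Fix a linear order on $N$ to break ties. Given non-negative integers $(\delta_x)_{x\in N}$, assign every vertex $u$ to the vertex $x\in N$ that maximizes
$$w_x(u)=4\rho\delta_x-d_J(x,u).$$
If $u$ is assigned to $x$, then so is every vertex on a shortest path between $x$ and $u$, and $d_J(x,u)\leq\rho+4\rho\delta_x$. Let $F$ consist of a shortest path tree rooted in $x$ for the vertices assigned to $x$, whenever there are any. If all $\delta_x$ are at most $q$, then (i) holds.

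Let $p\in N$. For the vertices $x\in N$ in the component of $J$ containing $p$, let
$$a_x=\left\lceil\frac{w_x(p)}{4\rho}\right\rceil=\delta_x-\left\lfloor\frac{d_J(x,p)}{4\rho}\right\rfloor,$$
and let $\nu_p$ be the number of those $x$ with $a_x\geq\max_y a_y-1$. If some vertex in $B_J(p,2\rho)$ is assigned to $x$, then $w_x(p)\geq w_y(p)-4\rho$ for all $y$, so $x$ is counted by $\nu_p$. Two components of $F$ at distance at most $\rho$ meet a common ball $B_J(p,2\rho)$ with $p\in N$. Hence, the number of pairs in (ii) is at most $\sum_{p\in N}\binom{\nu_p}{2}$. Let $\Phi$ be this sum if all $\delta_x$ are at most $q$, and let $\Phi=|N|$ otherwise. It suffices to find $(\delta_x)_{x\in N}$ with $\Phi\leq\varepsilon|N|$.

Choose the $\delta_x$ independently with $\Pr[\delta_x\geq i]=(1-\eta)^i$. Fix $p\in N$ and an integer $s\geq 1$ such that there are more than $s$ numbers $a_x$, and sort them decreasingly. Condition on the set of the first $s$ vertices $x$ and on the values $\delta_y$ of all others, and let $\alpha$ be the $(s+1)$-st number. For the first $s$ vertices, this imposes separate lower bounds on the $\delta_x$, which guarantee $a_x\geq\alpha$. If $\nu_p>s$, then $a_x\leq\alpha+1$ for all of them, so each of these $\delta_x$ takes one of its two smallest admissible values. As the geometric distribution is memoryless, we obtain $\Pr[\nu_p>s]\leq(2\eta)^s$, and
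$$\mathbb{E}\binom{\nu_p}{2}=\sum_{s\geq 1}s\Pr[\nu_p>s]\leq\frac{2\eta}{(1-2\eta)^2}\leq 8\eta.$$
Some $\delta_x$ exceeds $q$ with probability at most $\eta$, and, hence, $\mathbb{E}\,\Phi\leq 9\eta|N|<\varepsilon|N|$.

We now fix the $\delta_x$ one by one without increasing the conditional expectation of $\Phi$. Only values at most $q$ need to be considered. The conditional expectations can be computed in polynomial time. In fact, for $p\in N$, distinct $x$ and $y$, and each of the polynomially many relevant integers $\alpha$, the probability that all shifts are at most $q$, that the largest of the numbers $a_{x'}$ equals $\alpha$, and that $a_x,a_y\geq\alpha-1$, is a difference of two products of probabilities involving one variable each.
\end{proof}
The last lemma treats the graphs to which Lemma \ref{lemma3} does not apply. It uses both (T) and Lemma \ref{lemma5}, and the point is that their logarithmic losses add up rather than multiply.

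\begin{lemma}\label{lemma6}
If $(G,X)$ is $k$-tame, $G$ has order $n\geq 2$, and no long thread lies on a cycle of $Q$, then one can construct in polynomial time an $O(t\log n)$-spanner $S$ of $G$ with $\mu(S)\leq k$.
\end{lemma}
\begin{proof}
By the hypothesis, every edge of $Q$ outside of $\Sigma^\circ$ is a bridge. Let $\Sigma_1,\ldots,\Sigma_c$ be the components of $\Sigma^\circ$. Let $Y_i$ be the union of all clusters within distance $50$ of $\Sigma_i$ in $Q$, and call
$$R_i=B_G(Y_i,D)$$
a {\it region}. For every middle $M$, choose $x_M\in M$, and call $B_G(x_M,D)$ a {\it gate}. By (Q4), this gate contains $M$, and every large cluster is contained in some $Y_i$. By (Q1), the clusters that meet $R_i$ are within distance $90$ of $\Sigma_i$, and those that meet the gate of $M$ are within distance $40$ of $M$. Hence, by (Q1) and (Q4), the regions and gates have pairwise distance more than $D$ in $G$.

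First, we construct a forest in the subgraph $J$ of $G$ induced by the regions. Every path of length at most $2D$ with both ends in $Y_i$ lies in $G[R_i]$. In particular, $G[R_i]$ is connected. Let $N$ consist of $K$ and of one vertex from every cluster in $\Sigma^\circ$. We claim that every vertex of $J$ is within distance $\rho=55D$ of $N$ in $J$. Starting in $R_i$, we reach $Y_i$ in at most $D$ steps. Then we follow a shortest path in $Q$ towards $\Sigma_i$ until we arrive in a cluster that is large or belongs to $\Sigma_i$. We leave at most $50$ small clusters, using at most $D+1$ steps within $G[R_i]$ for each. Now, some vertex of $N$ is within distance $50t\leq 2D$, and, by (Q1) and (Q4), this vertex lies in $Y_i$. Since $D+50(D+1)+2D\leq\rho$, the claim follows.

Let $F$ be the forest given by Lemma \ref{lemma5} for $\varepsilon=1/3000$. The maximum diameter $\Delta$ of its components is $O(t\log n)$. Call two distinct components {\it close} if their distance in $J$ is at most $\rho$. By (\ref{e1}), there are at most $k$ close pairs.

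Next, we connect the forest to the rest of the graph. Let $G^*$ arise from $G$ by contracting every region and every gate to a single vertex. Contracting every $\Sigma_i$ turns $Q$ into a tree $Q^*$, whose vertices correspond to the parts of a partition of $V(G)$. Every part is a small cluster or lies within a region, so its image in $G^*$ has diameter at most $D$ with respect to $d_{G^*}$. Root $Q^*$, and assign to every vertex of $G$ the subtree formed by its part and, if it exists, the parent of this part. Assign to a contracted set the union of the subtrees of its vertices. As the contracted sets are connected, this is a decomposition of $G^*$ over $Q^*$, and its length is at most $3D+2$. By (T), applied to the simple graph underlying $G^*$, we find a spanning tree $T^*$ of $G^*$ of stretch at most $\sigma=O(t\log n)$.

Let $S_0$ be the spanning subgraph of $G$ formed by $F$, a spanning tree of radius at most $D$ of each gate, and the edges of $T^*$. It has at most $n-1$ edges.

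Now, let $e=uv$ be an edge of $G$, and let $P^*$ be the path in $T^*$ between the images of $u$ and $v$. Its length is at most $\sigma$. We claim that $P^*$ contains at most one contracted region. Suppose that it contains those for $R_i$ and $R_{i'}$ with $i\neq i'$. Then $P^*$ has more than one edge, and forms a cycle of $G^*$ together with $e$. On the other hand, the middle $M$ of some long thread separates $\Sigma_i$ from $\Sigma_{i'}$ in $Q$. By (Q4), it also separates $\pi(R_i)$ from $\pi(R_{i'})$. Hence, the contracted gate of $M$ separates the two contracted regions in $G^*$, and they cannot lie on a common cycle. This proves the claim.

The path $P^*$ contains at most $1+\sigma/D$ contracted gates. We replace them with paths in their spanning trees, and obtain at most $\sigma'=3\sigma+2D$ edges in total. If $P^*$ contains no contracted region, then this shows $d_{S_0}(u,v)\leq\sigma'$. Otherwise, there is a region $R_i$, and there are paths in $S_0$ from $u$ and $v$ to vertices $a$ and $b$ of $R_i$, respectively, that have total length at most $\sigma'$ and meet $R_i$ only in their last vertices. We show that
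\begin{eqnarray}\label{e3}
d_J(a,b)\leq 4D.
\end{eqnarray}
This is clear if both $u$ and $v$ lie in $R_i$. Otherwise, the two paths and $e$ form a walk from $a$ to $b$ that has at least one inner vertex, and all of whose inner vertices lie outside of $R_i$. Hence, $a$ and $b$ have distance exactly $D$ from $Y_i$. Extend the walk at both ends by shortest paths to $Y_i$, ending in $a'$ and $b'$. The clusters of the inner vertices of the extended walk lie in a single component of $Q-\pi(Y_i)$. Since $\pi(Y_i)$ is connected in $Q$ and all edges leaving it are bridges, only one edge of $Q$ joins this component to $\pi(Y_i)$. The end of this edge in the component has distance $51$ from $\Sigma^\circ$, so it is a small cluster. Both $a'$ and $b'$ have a neighbor in it. Hence, $d_G(a',b')\leq D+2\leq 2D$, which implies $d_J(a',b')\leq 2D$ and (\ref{e3}).

If $a$ and $b$ lie in the same component of $F$, then $d_{S_0}(u,v)\leq\sigma'+\Delta$. Otherwise, by (\ref{e3}), their components form a close pair, which we call the {\it type} of $e$. Let $S$ arise from $S_0$ by adding one edge of every type that occurs. Then $m(S)\leq n-1+k$. If $e=uv$ has the same type as the added edge $e'$, then we can walk from $u$ to $v$ in $S$ using the two paths for $e$, the two paths for $e'$, the edge $e'$, and one path in each of the two components of $F$. Thus,
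$$d_S(u,v)\leq 2\sigma'+2\Delta+1=O(t\log n),$$
and $S$ is as required.
\end{proof}
It remains to derive Theorem \ref{theorem1}. For a given $t$, start with $G_0=G$. As long as some long thread for the current graph lies on a cycle of its quotient graph, open the handle provided by Lemma \ref{lemma3}. Then apply Lemma \ref{lemma6} to the final graph $G_j$, and transfer the result to $G$ using Lemma \ref{lemma4}(ii). Since $(G,\emptyset)$ is trivially $\mu(G)$-tame, and none of the constructions refers to $k$ or $\Theta$, this procedure yields a spanner of $G$ for every $t$. It takes polynomial time, because every opening deletes an edge.

If $t=6\lambda$, then $(G,\emptyset)$ is $k$-tame by Lemma \ref{lemma1}, and $(G_j,X_j)$ is $(k-j)$-tame by Lemma \ref{lemma4}(i). Hence, Lemma \ref{lemma6} yields an $O(\lambda\log n)$-spanner of $G_j$ of cyclomatic number at most $k-j$, and Lemma \ref{lemma4}(ii) turns it into an $O(\lambda\log n)$-spanner of $G$ of cyclomatic number at most $k$. As $1\leq\lambda\leq n$, we run the procedure for all $t\in\{6,12,\ldots,6n\}$, and return, among the resulting spanners of cyclomatic number at most $k$, one of smallest stretch. This proves Theorem \ref{theorem1}.

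\end{document}
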